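\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\CA}{CA}

\newcommand{\id}{\operatorname{id}}
\newcommand{\prev}{\mathtt{pr}_*\mathtt{ev}^*}
\newcommand{\CtL}{\mathtt{CtL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

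\title[Transgression via action algebroids]{Transgression for Courant algebroids via action algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit the transgression of a (higher-dimensional) Courant algebroid as a quotient of an action Lie algebroid. This gives a short proof of the theorem of Bressler and Rengifo on its existence and universal property.
\end{abstract}

\maketitle

\section{Introduction}
The bracket of a Courant algebroid is best understood as the derived bracket (\cite{KS}) of a differential graded (DG) Lie algebra. For vector bundles with a non-degenerate pairing this goes back to D.~Roytenberg \cite{R} and P.~\v{S}evera \cite{S}; see \cite{Z} for higher analogues. P.~Bressler and C.~Rengifo \cite{BR} treated arbitrary Courant algebroids of any dimension. Their main result (\cite{BR}, Theorem 5.3 and Corollary 5.4) says that, among the Courant-to-Lie morphisms from a Courant algebroid $\cQ$ on $X$ to marked Lie algebroids on $X^\sharp = T[1]X$, there is an initial one, $\cQ\to\tau\cQ$, and that the \emph{transgression} $\tau$ is a left adjoint.

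We give a short proof of this result (Theorem \ref{thm: main} and Corollary \ref{cor: adjoint}), including the explicit description of $\tau\cQ$ (Proposition \ref{prop: module}). In \cite{BR} the bracket is defined by formulas on a module over the de Rham complex $\Omega$. The axioms, among them eight cases of the Jacobi identity, are then checked with arbitrary differential forms as coefficients (\cite{BR}, 7.5--7.7). The sequel \cite{BR2} uses the same construction, and we know of no other proof. Here the coefficients are introduced last. The Courant axioms say, almost word for word, that a small complex $\fg$ is a DG Lie algebra acting on $\Omega$. Hence $\Omega\otimes\fg$ is a Lie algebroid for general reasons, and $\tau\cQ$ is its quotient by two families of linearity relations. These generate an ideal because they are $\fg$-equivariant, which is a two-line computation.

The definitions, the brackets of the generators and the description of $\tau\cQ$ as a push-out are due to \cite{BR}, but no result of that paper is used. Action algebroids are standard (see \cite{N}, \S2, for the DG case). That of the cone of a Lie algebroid appears in \cite{B}, \S6, and in \cite{BR}, 3.5. The DG Lie algebra $\fg$ is a variant of those in \cite{R} and \cite{Z}, and of the enveloping DG Lie algebras of a Leibniz algebra in \cite{M}. Our contribution is the presentation of $\tau\cQ$ as a quotient of $\Omega\otimes\fg$ and the resulting proof.

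Section \ref{section: Lie} deals with action algebroids and their quotients. In Section \ref{section: Courant} we recall Courant algebroids and define $\fg$.

The main theorem is stated and proved in Section \ref{section: transgression}. In Section \ref{section: extensions} we deduce from it the equivalence of categories of \cite{BR}, Theorem 6.2.

Two short verifications are postponed to Section \ref{section: proofs}.

\subsection{Notation}
We fix an integer $k\geqslant 1$ and a $C^\infty$, real analytic or complex manifold $X$. Its sheaves of complex valued functions and vector fields are $\cO_X$ and $\cT_X$. The de Rham complex, which is the structure sheaf of $X^\sharp$, is denoted by $\Omega$; we put $\Omega^j=0$ for $j<0$. An \emph{$\Omega$-module} is a sheaf of DG left $\Omega$-modules, with differential $\delta$. Submodules and morphisms are understood in the DG sense. Unadorned tensor products are over $\mathbb{C}$. Elements of sheaves are homogeneous local sections, and in an exponent of $-1$ an element stands for its degree. References to \cite{BR} follow the arXiv version.

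\section{Lie algebroids on $X^\sharp$}\label{section: Lie}

\subsection{Marked Lie algebroids}
Let $\cT_{X^\sharp}$ be the sheaf of graded derivations of $\Omega$, with $\delta=[d,\ ]$. It vanishes in degrees $\leqslant -2$ and consists of the contractions $\iota_\xi$, $\xi\in\cT_X$, in degree $-1$. The Cartan relations read
\begin{equation}\label{Cartan}
\delta\iota_\xi=L_\xi,\quad [\iota_\xi,\iota_\zeta]=0,\quad [L_\xi,\iota_\zeta]=\iota_{[\xi,\zeta]},\quad [L_\xi,L_\zeta]=L_{[\xi,\zeta]} .
\end{equation}

A \emph{Lie algebroid on $X^\sharp$} is an $\Omega$-module $\cA$ with a structure of a DG Lie algebra over $\mathbb{C}$ and an \emph{anchor} $\sigma\colon\cA\to\cT_{X^\sharp}$. The anchor is a morphism of $\Omega$-modules and of DG Lie algebras, and the Leibniz rule
\[
[a,\eta b]=\sigma(a)(\eta)b+(-1)^{a\eta}\eta[a,b]
\]
holds for $\eta\in\Omega$. An example is $\cT_{X^\sharp}$ itself. Applying the Leibniz rule in both arguments gives
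\begin{equation}\label{two-sided}
[\omega a,\eta b]=(-1)^{a\eta}\omega\eta[a,b]+\omega\,\sigma(a)(\eta)\,b-(-1)^{(\omega+a)(\eta+b)}\eta\,\sigma(b)(\omega)\,a .
\end{equation}
Morphisms of Lie algebroids are morphisms of $\Omega$-modules which preserve brackets and anchors.

A \emph{marking} of $\cA$ is a central section $\fc\in\Gamma(X;\cA^{-k})$ with $\delta\fc=0$. Morphisms of marked Lie algebroids preserve the markings. Let $\Omega[k]$ be the free $\Omega$-module on a closed generator of degree $-k$. The condition $\delta\fc=0$, which is tacit in \cite{BR}, says that multiplication by $\fc$ is a morphism $\Omega[k]\to\cA$.

\subsection{Action algebroids}
Suppose that $\fg$ is a sheaf of DG Lie algebras and $\rho\colon\fg\to\cT_{X^\sharp}$ is a morphism of such. We identify $\fg$ with $1\otimes\fg\subset\Omega\otimes\fg$. Equip the $\Omega$-module $\Omega\otimes\fg$ with the anchor $\sigma(\omega\otimes x)=\omega\rho(x)$ and with the bracket given by the right hand side of \eqref{two-sided} for $a,b\in\fg$. In particular,
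\begin{equation}\label{tensor action}
[x,\eta\otimes y]=\rho(x)(\eta)\otimes y+(-1)^{x\eta}\eta\otimes[x,y] .
\end{equation}

\begin{lemma}\label{lemma: action}
{~}
\begin{enumerate}
\item $\Omega\otimes\fg$ is a Lie algebroid on $X^\sharp$.
\item A morphism of $\Omega$-modules from $\Omega\otimes\fg$ to a Lie algebroid preserves anchors and brackets as soon as its restriction to $\fg$ does.
\item Let $U\subset\ker\sigma$ be a graded subsheaf of vector spaces such that $[\fg,U]\subset U$, and let $K$ be the submodule generated by $U$. Then the Lie algebroid structure descends to $(\Omega\otimes\fg)/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is standard; a proof is given in \ref{proof: action}. The second follows from \eqref{two-sided}.

For the third, $K=\Omega\cdot(U+\delta U)$ is contained in $\ker\sigma$. The identity $\pm[x,\delta u]=\delta[x,u]-[\delta x,u]$ shows that $U+\delta U$ is stable under $\fg$. By the Leibniz rule so is $K$. Finally, \eqref{two-sided} gives $[\omega x,b]=\omega[x,b]$ whenever $\sigma(b)=0$. Thus $K$ is an ideal.
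\end{proof}

\section{Courant algebroids}\label{section: Courant}

\begin{definition}[\cite{BR}]
A \emph{$(k-1)$-dimensional Courant algebroid} is an $\cO_X$-module $\cQ$ with the following data:
\begin{itemize}
\item a $\mathbb{C}$-bilinear bracket which satisfies the Leibniz identity
\[
\{p,\{q,r\}\}=\{\{p,q\},r\}+\{q,\{p,r\}\};
\]
\item a symmetric $\cO_X$-bilinear pairing $\langle\ ,\ \rangle$ with values in $\Omega^{k-2}$;
\item $\cO_X$-linear maps $\pi\colon\cQ\to\cT_X$ and $\pi^\dagger\colon\Omega^{k-1}\to\cQ$, the first of which preserves brackets.
\end{itemize}
Writing $\iota_q=\iota_{\pi(q)}$ and $L_q=L_{\pi(q)}$, one requires that
\begin{gather}
\pi\circ\pi^\dagger=0, \tag{Q1}\label{Q1}\\
\{p,fq\}=f\{p,q\}+\pi(p)(f)q, \tag{Q2}\label{Q2}\\
L_p\langle q,r\rangle=\langle\{p,q\},r\rangle+\langle q,\{p,r\}\rangle, \tag{Q3}\label{Q3}\\
\iota_p\langle q,r\rangle+\iota_q\langle r,p\rangle+\iota_r\langle p,q\rangle=0, \tag{Q4}\label{Q4}\\
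\{p,\pi^\dagger\alpha\}=\pi^\dagger L_p\alpha, \tag{Q5}\label{Q5}\\
\langle p,\pi^\dagger\alpha\rangle=\iota_p\alpha, \tag{Q6}\label{Q6}\\
\{p,q\}+\{q,p\}=\pi^\dagger d\langle p,q\rangle \tag{Q7}\label{Q7}
\end{gather}
for all $p,q,r\in\cQ$, $f\in\cO_X$ and $\alpha\in\Omega^{k-1}$.
\end{definition}

These objects form a category $\CA(X)_{k-1}$, whose morphisms are the $\cO_X$-linear maps compatible with the bracket, the pairing, $\pi$ and $\pi^\dagger$.

\begin{remark}
Compatibility with the pairing is not listed in \cite{BR}. It is used there when a Courant-to-Lie morphism is composed with a morphism of Courant algebroids, and without it $\tau$ would not be a functor. It plays no role in Theorem \ref{thm: main}.
\end{remark}

\subsection{The associated DG Lie algebra}
For $\cQ\in\CA(X)_{k-1}$ let $\fg$ be the complex
\[
\Omega^0\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{k-2}\xrightarrow{\pi^\dagger d}\cQ\longrightarrow\cQ/\pi^\dagger(\Omega^{k-1,cl})
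\]
placed in degrees $-k,\dots,0$, where $\Omega^{k-1,cl}$ is the sheaf of closed forms. Its negative part $\fg^{<0}$ is a graded $\cO_X$-module. A section $q\in\cQ$ gives $\epsilon q\in\fg^{-1}$ and $\bar q=\delta\epsilon q\in\fg^0$.

Let $\kappa\colon\Omega^{<k}\to\fg^{<0}$ be the identity on forms of degree $\leqslant k-2$ and $\epsilon\pi^\dagger$ on forms of degree $k-1$. Thus $\delta\kappa\beta=\kappa d\beta$ for $\deg\beta\leqslant k-2$. The section $\fc:=\kappa(1)$ has degree $-k$ and is closed, also when $k=1$.

Define $\rho\colon\fg\to\cT_{X^\sharp}$ by
\[
\rho(\epsilon q)=\iota_q,\qquad \rho(\bar q)=L_q,\qquad \rho(\fg^{\leqslant-2})=0 .
\]
By \eqref{Q1} this is well defined and $\rho\circ\kappa=0$. Define a graded skew-symmetric bracket on $\fg$ by
\begin{gather}
[\epsilon p,\epsilon q]=\kappa\langle p,q\rangle,\qquad [\bar p,\epsilon q]=\epsilon\{p,q\},\qquad [\bar p,\bar q]=\overline{\{p,q\}}, \label{brackets}\\
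[x,\kappa\beta]=\kappa(\rho(x)\beta) \label{forms}
\end{gather}
for $p,q\in\cQ$, $x\in\fg$ and $\deg\beta\leqslant k-2$.

\begin{proposition}\label{prop: dgla}
{~}
\begin{enumerate}
\item The bracket is well defined, and \eqref{forms} holds for all $\beta\in\Omega^{<k}$. In particular, $\fc$ is central.
\item For $x\in\fg$, $y\in\fg^{<0}$ and $f\in\cO_X$,
\begin{equation}\label{linearity}
[x,fy]=f[x,y]+\rho(x)(f)y .
\end{equation}
\item $\fg$ is a DG Lie algebra and $\rho$ is a morphism of DG Lie algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
See \ref{proof: dgla}.
\end{proof}

\section{Transgression for Courant algebroids}\label{section: transgression}

\subsection{Courant-to-Lie morphisms}
\begin{definition}[\cite{BR}]
Let $\cQ\in\CA(X)_{k-1}$ and let $(\cA,\fc_\cA)$ be a marked Lie algebroid on $X^\sharp$. A \emph{Courant-to-Lie (CtL) morphism} from $\cQ$ to $(\cA,\fc_\cA)$ is an $\cO_X$-linear map $\phi\colon\cQ\to\cA^{-1}$ such that
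\begin{align}
\sigma(\phi q)&=\iota_q, \tag{A}\label{A}\\
\phi(\pi^\dagger\alpha)&=\alpha\,\fc_\cA, \tag{B}\label{B}\\
[\phi p,\phi q]&=\langle p,q\rangle\,\fc_\cA, \tag{C}\label{C}\\
[\delta\phi p,\phi q]&=\phi\{p,q\}. \tag{D}\label{D}
\end{align}
\end{definition}

CtL morphisms are the objects of a category $\CtL(X)_k$. An arrow $\phi_1\to\phi_2$ is a pair $(\psi,F)$, consisting of a morphism of Courant algebroids and a morphism of marked Lie algebroids, with $F\phi_1=\phi_2\psi$. Let $\mathtt{q}\colon\CtL(X)_k\to\CA(X)_{k-1}$ be the functor which remembers the Courant algebroid. Its fiber over $\cQ$, in which the arrows have $\psi=\id_\cQ$, is denoted $\CtL(X)_k/\cQ$.

\begin{theorem}\label{thm: main}
Let $\cQ\in\CA(X)_{k-1}$. Then $\CtL(X)_k/\cQ$ has an initial object $\epsilon\colon\cQ\to(\tau\cQ,\fc)$.
\end{theorem}

The proof occupies \ref{subsection: construction} and \ref{subsection: initial}.

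\begin{corollary}\label{cor: adjoint}
The initial objects assemble into a functor
\[
\tau\colon\CA(X)_{k-1}\to\CtL(X)_k
\]
which is left adjoint to $\mathtt{q}$ and satisfies $\mathtt{q}\circ\tau=\id$.
\end{corollary}
\begin{proof}
Let $\phi$ be a CtL morphism and let $\psi\colon\cQ\to\mathtt{q}(\phi)$ be a morphism of Courant algebroids. Then $\phi\psi$ is a CtL morphism, so there is exactly one $F$ with $F\epsilon=\phi\psi$. Hence $\mathtt{q}$ induces a bijection $\Hom(\tau\cQ,\phi)\to\Hom(\cQ,\mathtt{q}(\phi))$. This says that $\tau$ is a left adjoint of $\mathtt{q}$ whose unit is the identity.
\end{proof}

\subsection{Construction of $\tau\cQ$}\label{subsection: construction}
Consider the action algebroid $\Omega\otimes\fg$ of the DG Lie algebra associated to $\cQ$. Let $U\subset\Omega\otimes\fg$ be the subsheaf of vector spaces spanned by the sections
\begin{align*}
u(f,y)&=1\otimes fy-f\otimes y, && f\in\cO_X,\ y\in\fg^{<0},\\
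v(\beta)&=1\otimes\kappa\beta-\beta\otimes\fc, && \beta\in\Omega^{<k}.
\end{align*}
The anchor kills them, since $\rho$ is $\cO_X$-linear on $\fg^{<0}$ and $\rho\circ\kappa=0$. For $x\in\fg$, formula \eqref{tensor action} combined with \eqref{linearity} and \eqref{forms} gives
\begin{align*}
[x,u(f,y)]&=u(\rho(x)f,y)+u(f,[x,y]),\\
[x,v(\beta)]&=v(\rho(x)\beta).
\end{align*}
So $[\fg,U]\subset U$. Let $K$ be the submodule generated by $U$. By Lemma \ref{lemma: action},
\[
\tau\cQ:=(\Omega\otimes\fg)/K
\]
is a Lie algebroid on $X^\sharp$. The image of $\fc$ is a marking: it is closed, and it is central by \eqref{tensor action} because $\rho(\fc)=0$ and $\fc$ is central in $\fg$.

The map $\epsilon\colon\cQ\to\tau\cQ^{-1}$ is $\cO_X$-linear by the relations $u$. It satisfies \eqref{A} by the definition of $\rho$, \eqref{B} by the relations $v$, and \eqref{C} and \eqref{D} by \eqref{brackets} and the relations $v$. Thus $\epsilon$ is a CtL morphism.

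\subsection{The initial CtL morphism}\label{subsection: initial}
\begin{lemma}\label{lemma: maps}
Let $\cM$ be an $\Omega$-module. The assignment $F\mapsto(F\epsilon,F\fc)$ is a bijection from $\Hom_\Omega(\tau\cQ,\cM)$ to the set of pairs $(\phi,m)$, where $\phi\colon\cQ\to\cM^{-1}$ is $\cO_X$-linear, $m\in\Gamma(X;\cM^{-k})$ is closed, and $\phi(\pi^\dagger\alpha)=\alpha m$ for all $\alpha\in\Omega^{k-1}$.
\end{lemma}
\begin{proof}
A morphism $\tau\cQ\to\cM$ is the same as a map of complexes $F\colon\fg\to\cM$ which is $\cO_X$-linear on $\fg^{<0}$ and satisfies $F(\kappa\beta)=\beta F(\fc)$. Such a map gives a pair $(\phi,m)$ as in the statement, and is recovered from it by
\[
F(\kappa\beta)=\beta m,\qquad F(\epsilon q)=\phi q,\qquad F(\bar q)=\delta\phi q .
\]
Conversely, given $(\phi,m)$, define $F$ by these formulas. The first two agree for $\deg\beta=k-1$. The third is well defined because $\delta\phi(\pi^\dagger\alpha)=(d\alpha)m$ vanishes for closed $\alpha$. The map $F$ is $\cO_X$-linear on $\fg^{<0}$, and it commutes with $\delta$ because $\delta(\beta m)=(d\beta)m$ and $\delta^2=0$.
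\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\phi$ be a CtL morphism from $\cQ$ to $(\cA,\fc_\cA)$. By \eqref{B} and Lemma \ref{lemma: maps} there is a unique morphism of $\Omega$-modules $F\colon\tau\cQ\to\cA$ with $F\epsilon=\phi$ and $F\fc=\fc_\cA$. By Lemma \ref{lemma: action}(2) it remains to see that $F$ preserves anchors and brackets on $\fg$.

We have $\sigma(\fc_\cA)=0$. For $k\geqslant2$ this holds for degree reasons, and for $k=1$ it follows from \eqref{A}, \eqref{B} and \eqref{Q1}. So $\sigma F=\rho$ on the sections $\kappa\beta$. On the sections $\epsilon q$ and $\bar q$ this equality is \eqref{A} and its differential.

The three brackets \eqref{brackets} are preserved by \eqref{C}, \eqref{D} and the differential of \eqref{D}, respectively. Finally, since $\fc_\cA$ is central, the Leibniz rule gives
\[
[Fx,F\kappa\beta]=[Fx,\beta\fc_\cA]=\rho(x)(\beta)\,\fc_\cA=F[x,\kappa\beta] . \qedhere
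\]
\end{proof}

\subsection{The underlying module}
We now identify $\tau\cQ$ with the module constructed in \cite{BR}. Let $\Omega[\epsilon]$ be obtained by adjoining to $\Omega$ an odd variable of degree $-1$ with $\delta\epsilon=1$, and let $f\in\cO_X$ act on it as multiplication by $f+df\cdot\epsilon$. For an $\cO_X$-module $\cE$ put $\prev\cE=\Omega[\epsilon]\otimes_{\cO_X}\cE$.

The $\Omega$-module $\Omega[\epsilon]\otimes\cE$ is free on $\epsilon\otimes\cE$. The module $\prev\cE$ is its quotient by the sections $\epsilon\otimes fe-f\epsilon\otimes e$ and their differentials $1\otimes fe-(f+df\cdot\epsilon)\otimes e$. Therefore
\begin{equation}\label{prev}
\Hom_\Omega(\prev\cE,\cM)=\Hom_{\cO_X}(\cE,\cM^{-1}) .
\end{equation}
Let $\int\colon\prev\Omega^{k-1}\to\Omega[k]$ correspond to the identity of $\Omega^{k-1}$.

\begin{proposition}\label{prop: module}
{~}
\begin{enumerate}
\item The following square, whose right vertical arrow corresponds to $\epsilon$, is a push-out of $\Omega$-modules:
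\[
\begin{CD}
\prev\Omega^{k-1} @>{\prev(\pi^\dagger)}>> \prev\cQ\\
@V{\int}VV @VVV\\
\Omega[k] @>{\cdot\fc}>> \tau\cQ
\end{CD}
\]
\item The maps $\epsilon\colon\cQ\to\tau\cQ^{-1}$ and $\cdot\fc\colon\Omega^{k+i}\to\tau\cQ^i$, $i\leqslant-2$, are isomorphisms.
\item $\tau\cQ/\Omega\fc\cong\prev(\coker\pi^\dagger)$.
\item If $\pi^\dagger$ is injective, then so is $\cdot\fc\colon\Omega[k]\to\tau\cQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
In view of \eqref{prev}, the first claim restates Lemma \ref{lemma: maps}. The second follows because $\prev\cE$ equals $\cE$ in degree $-1$ and vanishes in lower degrees.

The $\cO_X$-module $\Omega[\epsilon]$ is an extension of the locally free modules $\Omega$ and $\Omega\epsilon$, so $\prev$ is exact. The last two claims follow, since parallel arrows in a push-out square have the same cokernel, and a push-out of a monomorphism of modules is a monomorphism.
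\end{proof}

\section{Transgression for extensions}\label{section: extensions}
Let $\cA$ be a Lie algebroid over $\cO_X$. A \emph{Courant extension} of $\cA$ is a Courant algebroid $\cQ$ with an exact sequence $0\to\Omega^{k-1}\xrightarrow{\pi^\dagger}\cQ\to\cA\to0$, the projection preserving brackets and anchors.

Let $\cA^\sharp$ be $\prev\cA$ with the Lie algebroid structure determined by
\[
\sigma(\epsilon a)=\iota_{\sigma(a)},\qquad[\epsilon a,\epsilon b]=0,\qquad[\delta\epsilon a,\epsilon b]=\epsilon[a,b] .
\]
By Proposition \ref{prop: module}(3), any Courant extension $\cQ$ realizes this structure as $\tau\cQ/\Omega\fc$. So it exists: take $k=1$ and $\cQ=\cA\ltimes\cO_X$.

An \emph{$\Omega[k]$-extension} of $\cA^\sharp$ is a marked Lie algebroid $(\cB,\fc)$ with an exact sequence $0\to\Omega[k]\xrightarrow{\cdot\fc}\cB\to\cA^\sharp\to0$, the projection again preserving brackets and anchors. Morphisms of extensions are required to induce the identity of $\cA$, respectively of $\cA^\sharp$.

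\begin{corollary}
The functor $\tau$ is an equivalence from $(k-1)$-dimensional Courant extensions of $\cA$ to $\Omega[k]$-extensions of $\cA^\sharp$, with quasi-inverse $\cB\mapsto\cB^{-1}$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop: module}, $\tau$ takes extensions to extensions and $\tau\cQ^{-1}=\cQ$.

Let $\cB$ be an $\Omega[k]$-extension. Then $\cB^{-2}=\Omega^{k-2}\fc$, so \eqref{A}--\eqref{D} with $\phi=\id$ define $\pi$, $\pi^\dagger$, a pairing and a bracket on $\cB^{-1}$. The Leibniz rule gives the bilinearity of the pairing and \eqref{Q2}, \eqref{Q5}, \eqref{Q6}. The properties of $\sigma$ give \eqref{Q1} and the compatibility of $\pi$ with brackets. The Jacobi identities for $(p,q,r)$, $(\delta p,q,r)$ and $(\delta p,\delta q,r)$ give \eqref{Q4}, \eqref{Q3} and the Leibniz identity. The differential of \eqref{C} is \eqref{Q7}. So $\cB^{-1}$ is a Courant extension of $\cA$.

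Theorem \ref{thm: main} now provides a natural morphism $\tau(\cB^{-1})\to\cB$. It induces the identity of $\Omega[k]$ and, by \eqref{prev}, of $\cA^\sharp$. Hence it is an isomorphism.
\end{proof}

\section{Proofs}\label{section: proofs}

\subsection{Lemma \ref{lemma: action}(1)}\label{proof: action}
Let $\mathfrak{h}$ be the DG Lie algebra $\Omega\otimes\fg$ with the $\Omega$-bilinear bracket $[\omega\otimes x,\eta\otimes y]_0=(-1)^{x\eta}\omega\eta\otimes[x,y]$. The DG Lie algebra $\cT_{X^\sharp}$ acts on $\mathfrak{h}$ by derivations through the factor $\Omega$, so we may form $\cT_{X^\sharp}\ltimes\mathfrak{h}$. The bracket of the lemma is
\[
[a,b]=[a,b]_0+\sigma(a)\cdot b-(-1)^{ab}\sigma(b)\cdot a .
\]
Moreover $\sigma[a,b]=[\sigma a,\sigma b]$, because $\rho$ preserves brackets and \eqref{two-sided} holds in $\cT_{X^\sharp}$. These two identities say that the injective map of complexes $a\mapsto(\sigma(a),a)$ carries the bracket to that of $\cT_{X^\sharp}\ltimes\mathfrak{h}$. Hence $\Omega\otimes\fg$ is a DG Lie algebra. In the displayed formula only the middle term fails to be $\Omega$-linear in $b$, and it yields the Leibniz rule.

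\subsection{Proposition \ref{prop: dgla}}\label{proof: dgla}
(1) Let $\alpha\in\Omega^{k-1}$ be closed. By \eqref{Q5}--\eqref{Q7},
\[
\{p,\pi^\dagger\alpha\}\in\pi^\dagger(\Omega^{k-1,cl}),\qquad
\{\pi^\dagger\alpha,p\}=\pi^\dagger(d\iota_p\alpha-L_p\alpha)=0 .
\]
So the brackets \eqref{brackets} are well defined. The first is symmetric, as it must be on odd elements, and the third is skew-symmetric by \eqref{Q7}.

For $\deg\beta=k-1$, formula \eqref{forms} is \eqref{Q6} if $x=\epsilon p$ and \eqref{Q5} if $x=\bar p$. If $\deg x\leqslant-2$, both sides vanish because $\rho\circ\kappa=0$.

(2) For $\deg x<0$ we have $\rho(x)(f)=0$, and the claim is the $\cO_X$-bilinearity of the pairing and of contraction. For $x=\bar p$ it is \eqref{Q2} and the product rule for $L_p$.

(3) The map $\rho$ preserves differentials and brackets by \eqref{Cartan} and $\rho\circ\kappa=0$. By skew-symmetry, the order of the arguments in the remaining identities is immaterial.

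The Jacobi identity holds whenever one argument is $\kappa\beta$, since
\[
[x,[y,\kappa\beta]]-(-1)^{xy}[y,[x,\kappa\beta]]=\kappa([\rho x,\rho y]\beta)=[[x,y],\kappa\beta] .
\]
For $(\epsilon p,\epsilon q,\epsilon r)$ it is \eqref{Q4}, and for $(\bar p,\epsilon q,\epsilon r)$ it is \eqref{Q3}. For $(\bar p,\bar q,\epsilon r)$ and $(\bar p,\bar q,\bar r)$ it is the Leibniz identity.

It remains to see that $\delta$ is a derivation. For $\deg\beta\leqslant k-2$,
\begin{align*}
\delta[x,\kappa\beta]=\kappa(d\rho(x)\beta)&=\kappa\bigl(\rho(\delta x)\beta+(-1)^x\rho(x)d\beta\bigr)\\
&=[\delta x,\kappa\beta]+(-1)^x[x,\delta\kappa\beta] .
\end{align*}
By \eqref{Q7},
\[
\delta[\epsilon p,\epsilon q]=\epsilon\pi^\dagger d\langle p,q\rangle=\epsilon\{p,q\}+\epsilon\{q,p\}=[\bar p,\epsilon q]-[\epsilon p,\bar q] .
\]
Finally, $\delta[\bar p,\epsilon q]=[\bar p,\bar q]$ by definition, and for the pair $(\bar p,\bar q)$ all terms vanish.

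\end{document}
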